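\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\sel}{\mathsf{sel}}

\title{Tight Approximation Guarantees for Shortest Consistent Superstrings using Window Classification by Overlap to Length Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of the Shortest Consistent Superstring problem consists of positive and negative strings. The task is to find a shortest string that contains every positive string and no negative one, with a separator symbol available. Without negative strings, constant-factor approximations have been known since 1991. With them, the best guarantee has remained logarithmic. Jiang and Li (TCS 1994) obtained a constant factor in two special cases and asked whether one is possible in general.

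We answer this question in the negative and determine the optimal ratio up to a constant factor. We give a deterministic $O(\log\log m)$-approximation algorithm, where $m$ is the number of positive strings. Its ratio is also at most doubly logarithmic in the number of negative strings that contain a positive one, which covers both special cases of Jiang and Li. Furthermore, we prove that no constant ratio is possible unless $\mathrm{NP}\subseteq\mathrm{BPP}$, and that no ratio $o(\log\log L)$ is possible on inputs of size $L$ unless NP has randomized quasi-polynomial-time algorithms.
\end{abstract}

\section{Introduction}

The input to the Shortest Consistent Superstring problem (SCSP) is a set $P$ of \emph{positive} strings and a set $N$ of \emph{negative} strings. We seek a string of minimum length that has every member of $P$, and no member of $N$, as a substring. For $N=\emptyset$ this is the Shortest Superstring problem (SSP), the classical model of DNA fragment assembly. Negative strings describe fragments known to be absent from the molecule. They are also the negative examples when assembly is viewed as learning a string~\cite{Li90,JL96}.

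Following Jiang and Li~\cite{JL94}, we let the superstring use a separator $\#$ that occurs in no input string. Some convention of this kind is needed before one can speak of approximation: without it, even deciding whether a consistent superstring exists is NP-hard~\cite{JL93}.

Blum, Jiang, Li, Tromp, and Yannakakis~\cite{blum} proved that SSP is APX-hard and gave a 3-approximation algorithm. After many improvements, Englert, Matsakis, and Vesel\'y reached the ratios $2.475$~\cite{EMV22} and $2.466$~\cite{EMV23} by classifying cycles according to their overlap to length ratios. Recently, Chukhin, Kulikov, Mihajlin, and Smal~\cite{CKMS} obtained $7/3$, and a preprint by OpenAI~\cite{openai} gives the ratio $2$.

None of these results allows negative strings. For SCSP, the \textsf{Group-Merge} algorithm~\cite{Li90,JL96} outputs a string of length $O(n\log n)$, where $n$ is the optimal length, and to our knowledge this guarantee has not been improved. Jiang and Li~\cite{JL94} achieved length $O(n)$ when no negative string contains a positive one, and also when the number of negative strings is bounded by a constant. They posed the general case as a major open problem. Yu~\cite{Yu16} later proved logarithmic hardness for the variant \emph{without} a separator. The positive strings in that reduction are single letters, so a separator makes those instances trivial to approximate within a factor of 2, and the question of Jiang and Li is not affected.

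In this paper, we resolve the question. First, the logarithmic ratio can be improved exponentially.

\begin{theorem}\label{thm:alg}
Let $m$ be the number of positive strings, let $\nu$ be the number of negative strings that contain a positive string, and let $\mu=\min\{m,\nu\}$. SCSP can be approximated within a factor of $O(\log\log(\mu+4))$ in deterministic polynomial time.
\end{theorem}

The two special cases in~\cite{JL94} have $\nu=0$ and $\nu=O(1)$, so Theorem~\ref{thm:alg} includes both, up to the value of the constant. Second, the new ratio is optimal.

\begin{theorem}\label{thm:hard}
The following holds for SCSP, even if all input strings are binary. There is no polynomial-time algorithm with a constant approximation ratio unless $\mathrm{NP}\subseteq\mathrm{BPP}$. There is none with ratio $o(\log\log L)$, where $L$ is the input size, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}})$.
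\end{theorem}

\section{Definitions}\label{sec:def}

We write $|s|$ for the length of a string $s$ and $s[i,j]$ for its substring from position $i$ to position $j$. A string $p$ \emph{occurs at offset} $a$ of $s$ if $p=s[a+1,a+|p|]$. Logarithms are binary.

A string is \emph{clean} if it contains no negative string. Substrings of clean strings are clean, and so is the result of joining clean strings by separators. We assume that all positive strings are clean, as otherwise there is no solution. We also assume that no positive string contains another positive string and that no negative string contains another negative string. Deleting redundant strings achieves this without changing the solutions or increasing $\mu$. The length of a shortest consistent superstring is denoted by $n$.

\paragraph{Periods and self-loops.}
A string $s$ has \emph{periodicity} $a\in[1,|s|]$ if any two of its characters at distance $a$ are equal. Its smallest periodicity is its \emph{period} $w(s)$, and $o(s)=|s|-w(s)$ is the length of its longest proper overlap with itself. In the terminology of~\cite{blum,EMV22}, $w(s)$ is the length of the self-loop at $s$ in the distance graph, and $o(s)$ is the overlap of the edge closing this cycle.

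\paragraph{Scales and blocks.}
A \emph{scale} is a number $\ell\in\{1,2,4,\dots\}$, and $P_\ell=\{p\in P:\ell\le|p|<2\ell\}$. An \emph{$\ell$-block} is a clean string $b$ that has a prefix $p\in P_\ell$ and a suffix $p'\in P_\ell$ with $|b|<|p|+|p'|$. Such merges of two strings are the sets in the set cover view of superstrings, which goes back to Li~\cite{Li90}. Every string of $P_\ell$ is an $\ell$-block, and every $\ell$-block is shorter than $4\ell$. Since $b$ is determined by $p$, $p'$, and $|b|$, all blocks can be listed in polynomial time. The following is immediate.

\begin{observation}\label{obs:union}
If some occurrences of strings of $P_\ell$ in a clean string all cover a common position, then their union is an $\ell$-block.
\end{observation}

A set of strings \emph{covers} $Q\subseteq P_\ell$ if each string of $Q$ is a substring of one of them. We let $\beta_\ell(Q)$ be the minimum number of $\ell$-blocks that cover $Q$, and we put $\beta_\ell=\beta_\ell(P_\ell)$.

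\paragraph{Cuts.}
A \emph{cut} of $s$ is an integer $c$ with $0\le c<|s|$. The pair $(s,c)$ has \emph{left side} $s[1,c]$ and \emph{right side} $s[c+1,|s|]$. If $b$ is a block, we call $(b,d)$ a \emph{cut block}. We say that $(p,c)$ \emph{fits} $(b,d)$ if $p$ occurs at offset $d-c$ of $b$. Equivalently, the left side of $(p,c)$ is a suffix of that of $(b,d)$, and the right side of $(p,c)$ is a prefix of that of $(b,d)$.

\section{Our Contribution}\label{sec:contribution}

Here we state our technical results and derive the two theorems from them. The later sections prove these results.

\subsection{Improved Approximation Guarantee for SCSP}\label{sec:alg}

Our first result says that the scales can be treated separately at a constant total loss:
\begin{equation}\label{eq:scales}
\sum_\ell \ell\cdot\beta_\ell\le 12\,n\,.
\end{equation}
Within a scale, a positive string may occur at many different offsets in different blocks. Our main lemma fixes one cut for each positive string, and loses only a constant factor in a fractional cover when all strings must be aligned at their cuts.

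\begin{lemma}\label{lem:cuts}
Let $\ell\ge2$ and $\emptyset\ne Q\subseteq P_\ell$. In deterministic polynomial time, we can compute a cut $c(p)$ of each $p\in Q$ and a set of cut $\ell$-blocks with rational weights in $[0,1]$ such that
\begin{enumerate}
\item[(i)] for each $p\in Q$, the cut blocks that $(p,c(p))$ fits have total weight at least $1$, and
\item[(ii)] the total weight $W$ of all the cut blocks is at most $126\,\beta_\ell(Q)$.
\end{enumerate}
\end{lemma}

For rounding, we use the $\varepsilon$-net bound of Aronov, Ezra, and Sharir~\cite{AES}, in the form in which nets are applied to hitting sets~\cite{BG,ERS}. Their construction is randomized, so the appendix gives a deterministic proof.

\begin{lemma}\label{lem:net}
Consider finitely many points in the plane, no two on a horizontal or vertical line, with rational weights in $[0,1]$ of sum $W\ge1$. Given axis-parallel rectangles that each contain weight at least $1$, we can find in deterministic polynomial time $O(W\log\log 4W)$ of the points that hit all the rectangles.
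\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We cover each $P_\ell$ by $O(\beta_\ell\log\log(\mu+4))$ $\ell$-blocks and join all chosen blocks by separators. The result is a consistent superstring, and its length is $O(n\log\log(\mu+4))$ by~\eqref{eq:scales}.

For $\ell=1$, blocks are single letters and we take $P_1$ itself. Let $\ell\ge2$. Call $p\in P_\ell$ \emph{exposed} if it is a substring of a negative string shorter than $4\ell$, and \emph{free} otherwise. We apply Lemma~\ref{lem:cuts} to each of the two classes that is nonempty.

\smallskip\noindent\textbf{Exposed strings.}
Let $Q$ be the set of exposed strings. We first show $\beta_\ell(Q)\le6\mu$. Clearly $\beta_\ell(Q)\le m$. Let $f$ be a negative string shorter than $4\ell$ that contains a positive string. Deleting the first or the last character of $f$ gives two clean strings, and each positive string inside $f$ lies inside one of them. In either of the two, every occurrence of a string of $P_\ell$ covers position $\ell$, $2\ell$, or $3\ell$. By Observation~\ref{obs:union}, six blocks account for $f$, so $\beta_\ell(Q)\le6\nu$.

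We now use a standard device from text indexing~\cite{KU96}. Sort the cut blocks lexicographically in two ways, by reversed left side and by right side, breaking ties arbitrarily. The two ranks of a cut block define a point in the plane. Strings with a given prefix are consecutive in lexicographic order, so the cut blocks that $(p,c(p))$ fits are exactly the points in an axis-parallel rectangle. By (i), this rectangle has weight at least 1. Lemma~\ref{lem:net} yields $O(W\log\log4W)$ blocks that cover $Q$. This is enough, because $W\le126\beta_\ell$ and $W\le756\mu$.

\smallskip\noindent\textbf{Free strings.}
Place each free string $p$ on the integer line so that its right side begins at position~1. Write $p\lhd p'$ if $p$ both starts and ends strictly before $p'$, the two agree on their common positions, and their union is clean.

This relation is transitive. Suppose that $p\lhd p'\lhd p''$. All positions common to $p$ and $p''$ belong to $p'$, so $p$ and $p''$ agree. Their union is an interval of length less than $4\ell$ that contains $p'$. A negative string inside this union lies neither in $p\cup p'$ nor in $p'\cup p''$. It therefore ends after $p'$ and starts before $p'$, which is impossible because $p'$ is free.

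The free strings that fit a given cut block form a chain, since the block is clean and no positive string contains another. By (i), every antichain thus has at most $W$ elements. By Dilworth's theorem~\cite{Dil}, the free strings can be partitioned into at most $W\le126\beta_\ell$ chains, and bipartite matching finds such a partition. The union of a chain equals the union of its first and last members, so it is an $\ell$-block.
\end{proof}

\subsection{Hardness of Approximating SCSP}\label{sec:hard}

For integers $q,B\ge1$, call a set $\mathcal F\subseteq\Z_q^{2B}$ of words \emph{complete} if for every $i\in\{1,\dots,B\}$ and every $u\in\Z_q^{B+1}$, some $z\in\mathcal F$ has $z[i,i+B]=u$. A complete set has at least $K:=q^{B+1}$ words. Our last technical result says that small complete subsets are hard to find.

\begin{lemma}\label{lem:gap}
There is a randomized algorithm that, given a 3CNF formula $\varphi$ of size $r\ge2$ and an integer $t\ge2$, runs in time $r^{2^{O(t)}}$ and outputs $q$, $B$, and a complete set $\T\subseteq\Z_q^{2B}$ with the following properties.
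\begin{enumerate}
\item[(a)] If $\varphi$ is satisfiable, then $\T$ has a complete subset of size $K$.
\item[(b)] Otherwise, with probability at least $2/3$, every complete subset of $\T$ has more than $tK$ words.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Name the pairs $(i,a)\in\{1,\dots,2B\}\times\Z_q$ by distinct bit strings of length $\lceil\log(2Bq)\rceil$. Encode the pair named $b_1b_2\dots b_j$ by the codeword $\langle i,a\rangle=110\,b_10\,b_20\dots b_j0$, and let $\lambda$ be the common length of the codewords. In a concatenation of codewords, $11$ appears only at the beginnings of codewords. For $z\in\T$, let $\enc(z)=\langle1,z_1\rangle\cdots\langle2B,z_{2B}\rangle$.

The positive strings are $\langle i,u_1\rangle\cdots\langle i+B,u_{B+1}\rangle$ for all $i\in\{1,\dots,B\}$ and $u\in\Z_q^{B+1}$. Such a string occurs in $\enc(z)$ if and only if $z[i,i+B]=u$. Call a binary string \emph{permitted} if it is a (possibly empty) substring of $\enc(z)$ for some $z\in\T$. The negative strings are all non-permitted strings that arise by appending one bit to a permitted string. Then a binary string is clean exactly when it is permitted: a non-permitted string has a shortest non-permitted prefix, and this prefix is negative. The instance is feasible because $\T$ is complete, and it can be built in time $r^{2^{O(t)}}$.

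In case (a), joining $K$ encoded words by separators gives
\[
n\le K(2B\lambda+1)\le 2K(B+1)\lambda\,.
\]
Conversely, split any consistent superstring at its separators and keep the pieces that contain a positive string. Each has length at least $(B+1)\lambda$ and is a substring of some $\enc(z)$. Choosing one such $z$ for each piece gives a complete subset of $\T$. In case (b), we therefore have $n>tK(B+1)\lambda$ with probability at least $2/3$.

An algorithm with ratio at most $t/2$ thus decides $\varphi$ with bounded error. For constant $t$, the reduction takes polynomial time, which proves the first claim. For $t=\lceil\log\log r\rceil$, it takes time $2^{\mathrm{polylog}(r)}$, and $\log\log L\le O(t)+\log\log r=O(t)$. A ratio of $o(\log\log L)$ is then at most $t/2$ for all large $r$, which proves the second claim.
\end{proof}

\section{The Big Picture}\label{sec:picture}

\paragraph{Small and large windows.}
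Englert, Matsakis, and Vesel\'y~\cite{EMV22} call a cycle small if the overlap of its closing edge exceeds twice its length. They show that the strings of a small cycle all have the same period, while for a large cycle they look for a suitable starting point. A similar distinction appears in the proof of Lemma~\ref{lem:cuts}. We cannot apply it to a cycle cover of the input, because a negative string may forbid a path whose edges are all allowed. Instead, we apply it to the self-loops at the substrings of a fixed length.

Fix a scale $\ell\ge2$ and let $h=\ell/2$. The \emph{window} of $s$ at offset $i\in\{0,\dots,|s|-h\}$ is $s[i+1,i+h]$. A window $u$ is
\begin{itemize}
\item \emph{small} if $o(u)>2w(u)$, that is, if $w(u)<h/3$, and
\item \emph{large} otherwise.
\end{itemize}
A string of $P_\ell$ is \emph{periodic} if all its windows are small, \emph{aperiodic} if all are large, and \emph{mixed} otherwise. Note that a string of $P_\ell$ has at least $h+1$ window offsets, whereas an $\ell$-block has at most $7h$.

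\paragraph{Intuition.}
The cut of a positive string must depend on that string alone, and yet all strings inside a block should agree on a constant number of cuts. Small windows come in a constant number of rigid runs per block. A mixed string sees an end of such a run and can be cut there. A periodic string sees no end, but it can slide along its run to the beginning. Large windows do not repeat at short distances, so in a random order of the windows, nearby aperiodic strings tend to have the same least window. Cutting at a least window is the minimizer technique~\cite{SWA,Roberts}. The separate treatment of periodic windows and the derandomization follow the synchronizing sets of Kempa and Kociumaka~\cite{KK}.

The lower bound uses different tools. We move tokens through a de Bruijn graph for $B$ rounds, and their walks spell the words of $\T$. Tokens are coloured by the vertices of a hard hitting set instance, and a good hitting set tells us which tokens to take. If there is no good hitting set, then any fixed small set of tokens is exponentially unlikely to traverse all arcs in a given round. With enough rounds, this beats the union bound over all sets of tokens. Chen, Pach, Szegedy, and Tardos~\cite{CPST} and Pach and Tardos~\cite[Lemma~3.1]{PT} used such a round-by-round union bound for random point sets. Our construction makes the argument carry a hard instance and produce strings.

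\paragraph{Outline.}
Section~\ref{sec:prelim} proves~\eqref{eq:scales} and collects the tools. Section~\ref{sec:upper} proves Lemma~\ref{lem:cuts} and Section~\ref{sec:lower} proves Lemma~\ref{lem:gap}. Neither of these two sections uses the other.

\section{Preliminaries for the Analysis}\label{sec:prelim}

\subsection{Dealing with Different Scales}

\begin{proof}[Proof of~\eqref{eq:scales}]
Take a shortest consistent superstring and fix one occurrence of every positive string in it. View the occurrences as subintervals of the real interval $[0,n]$ with integer endpoints. None of them contains another.

For each scale $\ell$, partition the line into half-open segments of length $\ell/4$. Call such a segment \emph{$\ell$-active} if it contains the midpoint of the occurrence of some $p\in P_\ell$. For every point $x$ of the segment, this occurrence contains $[x-\ell/4,x+\ell/4]$, since its length is at least $\ell$. In particular, the segment lies in $[0,n]$, and all occurrences of strings of $P_\ell$ with their midpoints in the segment share a character. By Observation~\ref{obs:union}, there are at least $\beta_\ell$ $\ell$-active segments.

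Suppose that a point $x$ lies in an $\ell$-active segment and in an $\ell'$-active segment with $\ell'\le\ell/8$. The shorter of the two corresponding occurrences contains $x$ and has length less than $2\ell'\le\ell/4$. It is therefore contained in the longer one, a contradiction. Hence every point lies in active segments of at most three scales, and $\sum_\ell\beta_\ell\cdot\ell/4\le3n$.
\end{proof}

\subsection{Useful Lemmas from Previous Work}

\begin{lemma}[Fine and Wilf~\cite{FW}]\label{lem:fw}
A string of length at least $a+b$ with periodicities $a$ and $b$ has periodicity $\gcd(a,b)$.
\end{lemma}

An instance of Label Cover consists of a bipartite multigraph $(U,U',E)$, label sets $\Lambda$ for $U$ and $\Lambda'$ for $U'$, and a map $\pi_e\colon\Lambda\to\Lambda'$ for each edge $e$. A labeling \emph{satisfies} $e=(u,u')$ if $\pi_e$ maps the label of $u$ to the label of $u'$.

\begin{lemma}[PCP theorem and parallel repetition~\cite{AS,ALMSS,Raz}]\label{lem:lc}
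Given $\gamma\in(0,1/2]$ and a 3CNF formula $\varphi$ of size $r\ge 2$, one can construct in time $r^{O(\log(1/\gamma))}$ a Label Cover instance with $|\Lambda|,|\Lambda'|\le(1/\gamma)^{O(1)}$ such that the following holds. If $\varphi$ is satisfiable, some labeling satisfies all edges. Otherwise, no labeling satisfies more than a $\gamma$ fraction of the edges.
\end{lemma}

\begin{lemma}[Joag-Dev and Proschan~\cite{JP}]\label{lem:na}
Let $J$ be a finite set, and let $S_1,S_2,\dots$ be finitely many independent random sets, where $S_v$ is uniform among the subsets of a given size of a given set $J_v\subseteq J$. For $S=\bigcup_vS_v$, we have $\Pr[S=J]\le\prod_{j\in J}\Pr[j\in S]$.
\end{lemma}

This combines three facts from~\cite{JP}. Permutation distributions are negatively associated, and so are independent unions of negatively associated families. For such variables, the expected product of nonnegative increasing functions of disjoint sets of variables is at most the product of the expectations.

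\subsection{Properties of Small Windows}

\begin{observation}\label{obs:repeat}
If a string has the same window $u$ at offsets $i<j$, then $j-i\ge w(u)$.
\end{observation}

Indeed, either $j-i\ge h\ge w(u)$, or $j-i$ is a periodicity of $u$.

A \emph{run} of a string is a maximal interval of offsets whose windows are all small. The next lemma is the counterpart for windows of the fact that the strings of a small cycle share their period~\cite{EMV22}.

\begin{lemma}\label{lem:runs}
All windows of a run have the same period $w$, and the substring that they span has periodicity $w$. An $\ell$-block has at most $21$ runs.
\end{lemma}

\begin{proof}
Consider small windows of a string $s$ at offsets $i<j\le i+h/3$, with periods $w$ and $w'$. Their common part has length at least $2h/3>w+w'$, so it has periodicity $\gcd(w,w')$ by Lemma~\ref{lem:fw}. The common part contains a full period of each window, and $\gcd(w,w')$ divides both periods. Hence both windows have periodicity $\gcd(w,w')$, and minimality gives $w=w'$. Any two positions of $s[i+1,j+h]$ at distance $w$ lie together in one of the two windows. Thus $s[i+1,j+h]$ has periodicity $w$, and all windows between offsets $i$ and $j$ are small.

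If a small window exists, then $h>3$, so the above applies to consecutive offsets of a run. Consequently all its windows have the same period $w$. Their span has periodicity $w$, because any two of its positions at distance $w$ lie in a common window. The above also shows that offsets in different runs differ by more than $h/3$. As the offsets of an $\ell$-block lie in $[0,7h)$, it has at most $21$ runs.
\end{proof}

\section{The Upper Bound}\label{sec:upper}

This section proves Lemma~\ref{lem:cuts}. We first compute an optimal solution of the following linear program, which has one variable for each $\ell$-block:
\[
\text{minimize }\sum_bx_b\qquad\text{subject to }\sum_{b\text{ contains }p}x_b\ge1\ \ (p\in Q),\qquad0\le x_b\le1\,.
\]
Its value is at most $\beta_\ell(Q)$. We will choose the cuts $c(p)$ and, for each block $b$, a set $D(b)$ of cuts of $b$ such that
\begin{gather}
\text{if $p\in Q$ occurs in $b$, then $(p,c(p))$ fits $(b,d)$ for some $d\in D(b)$, and}\label{eq:fit}\\
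\sum_bx_b\,|D(b)|\le126\sum_bx_b\,.\label{eq:few}
\end{gather}
Giving weight $x_b$ to each $(b,d)$ with $d\in D(b)$ then proves the lemma.

\subsection{Periodic and Mixed Strings}

Consider a run of a block $b$ with first offset $i_0$ and period $w$. We \emph{mark} its first offset, its last offset, and those of its offsets in $[i_0,i_0+2w)$ that carry the lexicographically smallest window of the run. By Observation~\ref{obs:repeat}, there are at most two offsets of the last kind. By Lemma~\ref{lem:runs}, a block thus has at most $4\cdot21=84$ marked offsets.

If $p$ is mixed, let $c(p)$ be its first offset that has a small window and is adjacent to an offset of $p$ with a large window. If $p$ is periodic, let $c(p)$ be the first offset of its lexicographically smallest window.

\begin{lemma}\label{lem:marked}
If a mixed or periodic string $p$ occurs in a block $b$, then $(p,c(p))$ fits $(b,d)$ for a marked offset $d$.
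\end{lemma}

\begin{proof}
Let $p$ occur at offset $a$. If $p$ is mixed, then $a+c(p)$ is the first or the last offset of a run of $b$, and we are done.

If $p$ is periodic, then the offsets $a,\dots,a+|p|-h$ belong to one run of $b$, say with first offset $i_0$ and period $w$. The span of this run has periodicity $w$. Shifting the occurrence to the left by a multiple of $w$, we may therefore assume that $i_0\le a<i_0+w$. The windows of the run repeat with period $w$, and $p$ has more than $w$ window offsets. Hence $p$ and the run have the same smallest window, and $c(p)<w$. It follows that $a+c(p)$ lies in $[i_0,i_0+2w)$ and is marked.
\end{proof}

\subsection{Aperiodic Strings}

Let $g=\lceil h/3\rceil$. A \emph{stretch} is an interval of $g$ offsets whose windows are all large. Its offsets differ by less than $h/3$, so its windows are pairwise distinct by Observation~\ref{obs:repeat}.

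Let $\prec$ be a linear order on the windows that occur in $\ell$-blocks. A stretch \emph{selects} its first offset if the window there is the $\prec$-least window of the stretch, and likewise for its last offset. Let $\sel(b)$ be the total number of selections made by the stretches of $b$.

\begin{lemma}\label{lem:order}
An order with $\sum_bx_b\,\sel(b)\le42\sum_bx_b$ can be found in deterministic polynomial time.
\end{lemma}

\begin{proof}
A block has at most $7h$ stretches. In a uniformly random order, each of the two ends of a stretch is selected by it with probability $1/g\le3/h$. So the expectation of $\sel(b)$ is at most $42$.

We now build the order from its least element upwards, by the method of conditional expectations. Given an initial segment of the order, a particular selection has probability $1/g$ if no window of its stretch has been placed yet. Otherwise its probability is $0$ or $1$, and the initial segment determines which. The conditional expectation of $\sum_bx_b\,\sel(b)$ can thus be computed, and we always append a window that does not increase it.
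\end{proof}

Fix this order. For an aperiodic string $p$, let $c(p)$ be the first offset of its $\prec$-least window. As $p$ has at least $h+1$ window offsets, at least $g-1$ of them lie on one side of $c(p)$. So $c(p)$ is an end of a stretch of $p$, and this stretch selects it. If $p$ occurs at offset $a$ of a block $b$, then the same stretch, shifted by $a$, selects $a+c(p)$ in $b$.

Finally, let $D(b)$ consist of the marked and the selected offsets of $b$. The previous paragraph and Lemma~\ref{lem:marked} give~\eqref{eq:fit}. Since $|D(b)|\le84+\sel(b)$, Lemma~\ref{lem:order} gives~\eqref{eq:few}. This completes the proof of Lemma~\ref{lem:cuts}.

\section{The Lower Bound}\label{sec:lower}

This section proves Lemma~\ref{lem:gap}.

\subsection{Preparing the Input}

We begin with a version of the reduction of Lund and Yannakakis~\cite{LY}. For a set $X$ of vertices of a hypergraph, $\deg(X)$ denotes the sum of their degrees.

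\begin{lemma}\label{lem:hyper}
Let $\eta=2^{-16t-2}$. In time $r^{O(\log t)}\,2^{t^{O(1)}}$, we can construct a hypergraph with nonempty, not necessarily distinct hyperedges $H_0,\dots,H_{q-1}$, each of size at most $k=t^{O(1)}$, such that the following holds. If $\varphi$ is satisfiable, some vertex set meets every hyperedge exactly once. Otherwise, every vertex set $X$ with $\deg(X)\le4tq$ is disjoint from at least $\eta q$ hyperedges.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lc} with $\gamma=1/(256t^2)$. The vertex set is $(U\times\Lambda)\cup(U'\times\Lambda')$. For each edge $e=(u,u')$ and each $A\subseteq\Lambda'$, we create the hyperedge
\[
\{(u,a):\pi_e(a)\in A\}\ \cup\ \{(u',a'):a'\in\Lambda'\setminus A\}\,.
\]
It is nonempty and has size at most $k=|\Lambda|+|\Lambda'|$, and $q=2^{|\Lambda'|}|E|$. A labeling that satisfies all edges gives a vertex set that meets each hyperedge exactly once.

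Now let $\varphi$ be unsatisfiable and let $\deg(X)\le4tq$. Write $X_u$ for the set of labels $a$ with $(u,a)\in X$. A vertex $(u,a)$, for $u$ on either side, belongs to exactly half of the hyperedges created for each edge at $u$. Hence $|X_u|+|X_{u'}|$ is at most $8t$ on average over the edges $(u,u')$. It is therefore at most $16t$ for at least half of the edges, which we call \emph{cheap}.

Give each $u$ a uniformly random label from $X_u$, or an arbitrary label if $X_u$ is empty. A cheap edge with $\pi_e(X_u)\cap X_{u'}\ne\emptyset$ is satisfied with probability at least $1/(64t^2)$. Such edges thus make up at most a $64t^2\gamma=1/4$ fraction of $E$. So at least a quarter of all edges are cheap and have $\pi_e(X_u)\cap X_{u'}=\emptyset$. For each of them, at least a $2^{-16t}$ fraction of the sets $A$ contain $X_{u'}$ and avoid $\pi_e(X_u)$. The corresponding hyperedges are disjoint from $X$.
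\end{proof}

From now on, we discard vertices of degree zero and set $B=4(k+2)/\eta=2^{O(t)}$.

\subsection{Overview of the Construction}

Consider the de Bruijn graph whose \emph{nodes} are the words in $\Z_q^B$ and whose $K=q^{B+1}$ \emph{arcs} are the words $u\in\Z_q^{B+1}$, where $u$ leads from $u[1,B]$ to $u[2,B+1]$. The \emph{type} of $u$ is $u_1+u_{B+1}\in\Z_q$. Every node has exactly one outgoing and exactly one incoming arc of each type.

For each vertex $v$ of the hypergraph, we place $\deg(v)$ distinguishable \emph{tokens} of \emph{colour} $v$ on every node. In total, there are $q^B\sum_j|H_j|\le kK$ tokens. We then perform $B$ rounds. In each round, independently for every node and every colour $v$, we choose a uniformly random bijection between the tokens of colour $v$ at the node and the $\deg(v)$ outgoing arcs whose type $j$ satisfies $v\in H_j$. All tokens then move along their arcs simultaneously.

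\begin{observation}\label{obs:tokens}
In each round, an arc of type $j$ carries exactly one token of each colour in $H_j$ and no other token. After each round, every node again holds exactly $\deg(v)$ tokens of each colour $v$.
\end{observation}

The second statement follows from the first because every node has one incoming arc of each type. By induction, the process is well defined.

The walk of a token spells a word $z\in\Z_q^{2B}$, where $z[i,i+B]$ is the arc used in round $i$. We output the set $\T$ of all these words. The running time is polynomial in $kBK$, and so it is $r^{2^{O(t)}}$.

We say that a set $F$ of tokens \emph{serves} a round if every arc carries a token of $F$ in that round. The words of $F$ form a complete set if and only if $F$ serves all $B$ rounds. In particular, $\T$ is complete, because the hyperedges are nonempty.

\subsection{Analysis}

Suppose first that $\varphi$ is satisfiable. Let $X$ meet every hyperedge exactly once, and let $F$ consist of the tokens with colours in $X$. By Observation~\ref{obs:tokens}, every arc carries exactly one token of $F$ in every round. So $|F|=K$ and $F$ serves all rounds, whatever the random choices are. This proves part (a) of Lemma~\ref{lem:gap}.

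For the rest of the section, let $\varphi$ be unsatisfiable, and fix a set $F$ of at most $tK$ tokens before the first round.

\begin{lemma}\label{lem:node}
Condition on any outcome of the rounds before round $i$, and consider a node that then holds at most $2tq$ tokens of $F$. The probability that each of its outgoing arcs carries a token of $F$ in round $i$ is at most $e^{-\eta q/2}$.
\end{lemma}

\begin{proof}
Let the node hold $f_v$ tokens of $F$ of colour $v$. The types of the arcs that they take form a uniformly random $f_v$-element subset of $\{j:v\in H_j\}$, independently for different colours. Hence the arc of type $j$ carries no token of $F$ with probability
\[
\rho_j=\prod_{v\in H_j}\Bigl(1-\frac{f_v}{\deg(v)}\Bigr)\,.
\]
Let $X$ be a random vertex set that includes each $v$ independently with probability $f_v/\deg(v)$. Then $\rho_j$ is also the probability that $X$ is disjoint from $H_j$. The expectation of $\deg(X)$ is $\sum_vf_v\le2tq$, so by Markov's inequality, $\deg(X)\le4tq$ holds with probability at least $1/2$. Whenever it holds, $X$ is disjoint from at least $\eta q$ hyperedges by Lemma~\ref{lem:hyper}. Therefore $\sum_j\rho_j\ge\eta q/2$. By Lemma~\ref{lem:na}, the probability in question is at most $\prod_j(1-\rho_j)\le e^{-\eta q/2}$.
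\end{proof}

Since $|F|\le tq\cdot q^B$, at least $q^B/2$ nodes hold at most $2tq$ tokens of $F$ at the start of each round. The choices at different nodes are independent. So, conditioned on any outcome of the earlier rounds, $F$ serves round $i$ with probability at most $e^{-\eta K/4}$. It serves all rounds with probability at most
\[
e^{-B\eta K/4}=e^{-(k+2)K}\,.
\]
There are at most $2^{kK}$ sets of tokens. Hence the probability that some set of at most $tK$ tokens serves all rounds is at most $2^{kK}e^{-(k+2)K}\le e^{-2}<1/6$. A complete subset of $\T$ with at most $tK$ words would give such a set, by taking one token for each word.

It remains to generate the bijections from fair coins. We use rejection sampling with polynomially many attempts, and take an arbitrary bijection if all attempts fail. With probability at least $5/6$ this never happens, and in any case part (a) and the completeness of $\T$ are unaffected. The total error in part (b) is at most $1/3$, which completes the proof of Lemma~\ref{lem:gap}.

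\section{Final Remarks}

We have shown that the best polynomial-time ratio for SCSP is $\Theta(\log\log L)$, assuming that NP has no randomized quasi-polynomial-time algorithms. In particular, the linear approximation sought by Jiang and Li does not exist unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

The $O(\log\log m)$ guarantee does not need an explicit list of negative strings. If we apply Lemmas~\ref{lem:cuts} and~\ref{lem:net} to all of $P_\ell$, we use only that cleanness can be tested in polynomial time and is preserved under taking substrings and under joining by separators. The guarantee therefore also holds when, for example, the forbidden strings over the input alphabet are given by a regular expression.

Two questions remain. Our reduction is randomized, and we have not shown that $\mathrm{P}\ne\mathrm{NP}$ alone rules out a constant ratio. For this, it would suffice to find suitable bijections in Section~\ref{sec:lower} deterministically. We have also made no attempt to optimize constants, and it would be interesting to know how close to the ratio for SSP one can get when $\nu$ is small.

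\begin{thebibliography}{99}\small
\bibitem{AES} B. Aronov, E. Ezra, and M. Sharir. Small-size $\varepsilon$-nets for axis-parallel rectangles and boxes. \emph{SIAM J. Comput.} 39, 2010.
\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45, 1998.
\bibitem{AS} S. Arora and S. Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM} 45, 1998.
\bibitem{blum} A. Blum, T. Jiang, M. Li, J. Tromp, and M. Yannakakis. Linear approximation of shortest superstrings. \emph{J. ACM} 41, 1994. Also STOC 1991.
\bibitem{BG} H. Br\"onnimann and M. T. Goodrich. Almost optimal set covers in finite VC-dimension. \emph{Discrete Comput. Geom.} 14, 1995.
\bibitem{CPST} X. Chen, J. Pach, M. Szegedy, and G. Tardos. Delaunay graphs of point sets in the plane with respect to axis-parallel rectangles. \emph{Random Structures Algorithms} 34, 2009.
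\bibitem{CKMS} N. Chukhin, A. S. Kulikov, I. Mihajlin, and A. Smal. A tight cycle-cover inequality for shortest common superstring. arXiv:2609.27921, 2026.
\bibitem{Dil} R. P. Dilworth. A decomposition theorem for partially ordered sets. \emph{Ann. of Math.} 51, 1950.
\bibitem{EMV22} M. Englert, N. Matsakis, and P. Vesel\'y. Improved approximation guarantees for shortest superstrings using cycle classification by overlap to length ratios. STOC 2022.
\bibitem{EMV23} M. Englert, N. Matsakis, and P. Vesel\'y. Approximation guarantees for shortest superstrings: simpler and better. ISAAC 2023.
\bibitem{ERS} G. Even, D. Rawitz, and S. Shahar. Hitting sets when the VC-dimension is small. \emph{Inform. Process. Lett.} 95, 2005.
\bibitem{FW} N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.} 16, 1965.
\bibitem{JL93} T. Jiang and M. Li. On the complexity of learning strings and sequences. \emph{Theoret. Comput. Sci.} 119, 1993.
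\bibitem{JL94} T. Jiang and M. Li. Approximating shortest superstrings with constraints. \emph{Theoret. Comput. Sci.} 134, 473--491, 1994.
\bibitem{JL96} T. Jiang and M. Li. DNA sequencing and string learning. \emph{Math. Systems Theory} 29, 1996.
\bibitem{JP} K. Joag-Dev and F. Proschan. Negative association of random variables with applications. \emph{Ann. Statist.} 11, 1983.
\bibitem{KU96} J. K\"arkk\"ainen and E. Ukkonen. Lempel--Ziv parsing and sublinear-size index structures for string matching. WSP 1996.
\bibitem{KK} D. Kempa and T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. STOC 2019.
\bibitem{Li90} M. Li. Towards a DNA sequencing theory (learning a string). FOCS 1990.
\bibitem{LY} C. Lund and M. Yannakakis. On the hardness of approximating minimization problems. \emph{J. ACM} 41, 1994.
\bibitem{MR} N. H. Mustafa and S. Ray. $\varepsilon$-Mnets: hitting geometric set systems with subsets. \emph{Discrete Comput. Geom.} 57, 2017.
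\bibitem{openai} OpenAI. A polynomial-time 2-approximation for shortest common superstring. Preprint, github.com/openai/math, 2026.
\bibitem{PT} J. Pach and G. Tardos. Tight lower bounds for the size of epsilon-nets. arXiv:1012.1240; \emph{J. Amer. Math. Soc.} 26, 2013.
\bibitem{Raz} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27, 1998.
\bibitem{Roberts} M. Roberts, W. Hayes, B. R. Hunt, S. M. Mount, and J. A. Yorke. Reducing storage requirements for biological sequence comparison. \emph{Bioinformatics} 20, 2004.
\bibitem{SWA} S. Schleimer, D. S. Wilkerson, and A. Aiken. Winnowing: local algorithms for document fingerprinting. SIGMOD 2003.
\bibitem{Yu16} Y. W. Yu. Approximation hardness of Shortest Common Superstring variants. arXiv:1602.08648, 2016.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:net}}

We claim no novelty for this lemma. The proof combines the tree decomposition of~\cite{AES} with a small family of canonical sets, as in the Mnets of Mustafa and Ray~\cite{MR}.

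Let $M$ be the number of points. Replace a point of weight $x$ by $\lceil8Mx\rceil$ copies. Perturb the copies and enlarge the rectangles slightly, so that no two copies share a coordinate and each rectangle contains exactly the copies of its original points. There are at most $8MW+M\le9MW$ copies, and each rectangle contains at least $8M$ of them.

\paragraph{Canonical sets.}
Split the copies by a vertical line into two halves whose sizes differ by at most one, and recurse on every part with at least $8M$ copies. The resulting binary tree has depth $\Delta$ with $1\le\Delta=O(\log4W)$.

For each non-root part $Y$, sweep through its copies horizontally, moving away from the line that separates $Y$ from its sibling. During the sweep, maintain a partition of the vertical axis into intervals, starting with a single interval. As soon as an interval holds $2M$ swept copies, split it into two intervals with $M$ swept copies each, and declare these two sets of $M$ copies \emph{canonical}. After the first split, each interval holds at least $M$ swept copies, so there are at most $|Y|/M$ splits. Summing over the tree, we get at most $18W\Delta$ canonical sets.

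Every rectangle $R$ contains a canonical set. To see this, descend from the root as long as all copies in $R$ belong to one child. As leaves have fewer than $8M$ copies, we stop at an inner node. Then $R$ crosses the splitting line of this node, and one child $Y$ has at least $4M$ copies in $R$. Consider the moment at which the sweep of $Y$ has passed exactly the copies of $Y$ within the horizontal range of $R$. Each interval holds fewer than $2M$ swept copies. So the vertical range of $R$ meets at least three intervals and contains one of them entirely. The canonical set recorded when this interval was created lies in $R$.

\paragraph{Hitting the canonical sets.}
Each canonical set consists of $M$ out of at most $9MW$ copies. By averaging, some copy lies in at least a $1/(9W)$ fraction of the canonical sets that are not yet hit. After $\lceil9W\ln\Delta\rceil$ such greedy choices, at most $18W$ sets remain, and we pick one copy from each. The originals of the chosen copies hit all rectangles, and their number is $O(W(1+\ln\Delta))=O(W\log\log4W)$.\qed

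\end{document}
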